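# A short proof of the instanton spectral sequences of holomorphic Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu's theorem computes the Dolbeault cohomology of a torus-equivariant bundle, with or without compact supports, by spectral sequences built from the fixed components. We prove it using linear charts, Laurent series and Mayer–Vietoris. No compactification and no structure theorem for Białynicki-Birula cells is needed. We also show that, for non-isolated fixed points, the published preprint's $E_1$-term is incorrect as indexed, and we prove the corrected statement. The Morse inequalities and fixed-point formulas hold unchanged.

## 1. The theorem

Let $T=(\mathbb C^*)^r$, with compact torus $K$, act holomorphically on a complex $n$-manifold $X$ and on a holomorphic vector bundle $E\to X$. For a representation $V$, write $V_\xi$ for the weight spaces, $V^{\rm fin}=\bigoplus_\xi V_\xi$, and $\operatorname{char}V=\sum_\xi(\dim V_\xi)e^\xi$.

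Let $Y_\alpha$, $\alpha\in F$, be the components of the fixed set $X^T$. Fix a one-parameter subgroup $v:\mathbb C^*\to T$ and put $\varphi_t=v(e^{-t})$. We assume:

* **(H1)** $X^T$ is compact, and no weight of its normal bundle vanishes on $v$.
* **(H2)** Every trajectory of $\varphi_t$ converges to a point of $X^T$ as $t\to+\infty$.
* **(H3)** There is a function $h:F\to\{0,\dots,m\}$ such that $h(\beta)<h(\alpha)$ whenever a non-constant trajectory runs from $Y_\alpha$ to $Y_\beta$.

These conditions hold in the setting of [Wu]; see §4.1. The manifold $X$ need not be compact, Kähler or algebraic.

Put $F_p=h^{-1}(p)$. Split the normal bundle of $Y_\alpha$ as $N_\alpha^+\oplus N_\alpha^-$ by the sign of the weights on $v$, with ranks $a_\alpha$ and $b_\alpha$. Define

$$W_\alpha=S(N_\alpha^{+*})\otimes S(N_\alpha^-)\otimes\det N_\alpha^-\otimes E|_{Y_\alpha},\qquad C_\alpha^q=H^{q-b_\alpha}(Y_\alpha,W_\alpha),$$

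$$W_{c,\alpha}=S(N_\alpha^{-*})\otimes S(N_\alpha^+)\otimes\det N_\alpha^+\otimes E|_{Y_\alpha},\qquad C_{c,\alpha}^q=H^{q-a_\alpha}(Y_\alpha,W_{c,\alpha}).$$

The weights of $N_\alpha^{+*}$ and $N_\alpha^-$ are all negative on $v$. So each weight subbundle of $W_\alpha$, and likewise of $W_{c,\alpha}$, has finite rank. Their cohomology is taken weight by weight.

**Theorem.** *Assume (H1)–(H3).*

1. *There are canonical $T$-equivariant spectral sequences converging to $H^*(X,E)$ and to $H_c^*(X,E)$, with*
$$(E_1^{pq})^{\rm fin}\cong\bigoplus_{\alpha\in F_p}H^{p+q}(C_\alpha,\partial_\alpha)\quad\text{and}\quad(E_1^{pq})^{\rm fin}\cong\bigoplus_{\alpha\in F_{m-p}}H^{p+q}(C_{c,\alpha},\partial_{c,\alpha})$$
*respectively. Here $\partial_\alpha$ and $\partial_{c,\alpha}$ are equivariant differentials, which vanish if $Y_\alpha$ is a point.*

2. *The space $\bigoplus_\alpha C_\alpha$ has an equivariant differential with cohomology $H^*(X,E)^{\rm fin}$. There is an equivariant spectral sequence converging to this cohomology, finite in each weight, whose $E_1$-term in total degree $q$ is $\bigoplus_\alpha C_\alpha^q$.*

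3. *For a character-valued polynomial $Q(t)$ with non-negative coefficients,*
$$\sum_{\alpha,q}t^q\operatorname{char}C_\alpha^q=\sum_qt^q\operatorname{char}H^q(X,E)+(1+t)Q(t).$$

4. *With $\operatorname{ch}_TW=\sum_\xi e^\xi\operatorname{ch}W_\xi$,*
$$\sum_q(-1)^q\operatorname{char}H^q(X,E)=\sum_\alpha(-1)^{b_\alpha}\int_{Y_\alpha}\operatorname{ch}_T(W_\alpha)\operatorname{td}(Y_\alpha).$$

*Parts 2–4 also hold with $H_c$, $C_{c,\alpha}$, $W_{c,\alpha}$, $a_\alpha$ in place of $H$, $C_\alpha$, $W_\alpha$, $b_\alpha$.*

### Comparison with Wu's statement

The main results of [Wu] are Theorems 3.7 and 3.14; we refer throughout to the arXiv version. Their Morse inequalities and fixed-point formulas are exactly our parts 3 and 4.

Their spectral sequences are those of our part 1, but with all $\partial_\alpha$ and $\partial_{c,\alpha}$ equal to zero. They must be read weight by weight, since already $H^0(\mathbb C,\mathcal O)$ is larger than the polynomial ring. For isolated fixed points, part 1 is therefore Wu's statement. In general that statement is false.

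**Example.** Let $\mathbb C^*$ scale the second factor of $X=\mathbb P^1\times\mathbb P^1$, with fixed curves $Y_0$ and $Y_\infty$. Pull back the Euler sequence
$$0\to\mathcal O(-2)\to\mathcal O(-1)^2\to\mathcal O\to0$$
from the first factor. Push it out along the equivariant inclusion $\mathcal O(-2)\to\mathcal O(-2)\otimes\mathcal O(Y_0)$, and let $E$ be the middle term. The inclusion is invertible off $Y_0$ and vanishes on $Y_0$, so
$$E|_{Y_\infty}\cong\mathcal O(-1)^2,\qquad E|_{Y_0}\cong\mathcal O(-2)\oplus\mathcal O.$$

Both normal bundles are holomorphically trivial. Hence $C_\infty=C_{c,\infty}=0$, while $C_0$ and $C_{c,0}$ are infinite-dimensional. Either of Wu's $E_1$-terms would have a single non-zero column. The sequence would degenerate and give infinite-dimensional cohomology on a compact manifold, which is impossible.

The error is in Lemmas 3.6 and 3.13 of [Wu], which identify a filtered sheaf with its associated graded sheaf. We repair it in two ways. Part 1 keeps Wu's columns and corrects the groups. Part 2 keeps Wu's groups and total degrees, and subdivides the columns.

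### Earlier proofs and what is new

For compact Kähler manifolds, the inequalities are due to Witten [Wi]. Analytic proofs were given by Mathai–Wu [MW] and Wu–Zhang [WZ], and Jayasinghe [J] extended that method to singular Kähler spaces.

Wu's proof is the only one I know in the general complex setting. It uses a compactification and the Carrell–Sommese structure theory [CS] of the cells: they are filterable, are affine-space bundles, and have analytic closures. It then linearizes along whole fibres. For each of the two cohomology theories, it uses flabby resolutions, a Leray-type spectral sequence with supports, and a Künneth formula.

In the algebraic setting, Teleman [T, §2] gives a short computation, correctly stated for associated graded sheaves. It rests on the affine fibration of the strata and on the structure of algebraic local cohomology sheaves. Halpern-Leistner [HL, §5] extends it to stacks.

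We keep the idea of filtering by cells and then by orders of poles and zeros [Ke, Wu, T]. The simplifications are these.

* **Translated charts replace the structure theory.** We cover each cell by translates of linear charts. On every intersection of these charts, a weight vector is a Laurent polynomial. We never use that the cell is a fibre bundle.
* **One determinant identity does the gluing.** It replaces the theory of local cohomology sheaves.
* **Only one computation is needed.** The compactly supported theorem is the dual of the other, as suggested in [Wu, Remark 3.16].

## 2. Tools

We use Cartan's Theorem B and its consequence that Stein covers compute Dolbeault cohomology. On the compact manifolds $Y_\alpha$ we use finiteness of cohomology, Serre duality and Riemann–Roch.

**Relative cohomology.** Let $\mathcal A(V)$ be the Dolbeault complex of $E$ on an open set $V$. For open $U\subset V$, let $\mathcal A(V,U)=\mathcal A(V)\oplus\mathcal A(U)[-1]$ be the shifted cone of restriction. Write $H^*(V,U)$ for its cohomology. Triples have the usual long exact sequences.

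For an open cover $\{V_i\}$ of $V$, a partition of unity shows that the Mayer–Vietoris sequence
$$0\to\mathcal A(V)\to\prod_i\mathcal A(V_i)\to\prod_{i<j}\mathcal A(V_i\cap V_j)\to\cdots$$
is exact, as in [BT, §8]. For two sets this gives excision: $H^*(U\cup V,U)=H^*(V,V\cap U)$.

**Weights.** On $K$-invariant sets, the projector $\Pi_\xi=\int_Ke^{-\xi}(k)\,k\,dk$ commutes with all Čech and Dolbeault differentials and with restrictions. A subscript $\xi$ denotes its image. On the cohomology of $T$-invariant sets, this image is the $\xi$-weight space of $T$; see §4.2.

**Lemma 0.** *Let $\cdots\to H_1^q\to H^q\to H_2^q\xrightarrow{\delta}H_1^{q+1}\to\cdots$ be an exact sequence of vector spaces, where $H_i$ is the cohomology of a complex $(C_i,\partial_i)$. Then $C_1\oplus C_2$ has a differential $\partial_1+\partial_2+\tilde\delta$, with $\tilde\delta:C_2\to C_1$, whose cohomology is isomorphic to $H$.*

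*Proof.* Let $\tilde\delta$ be the composite of a projection $C_2\to H_2$ sending cocycles to their classes, the map $\delta$, and a linear choice of cocycle representatives $H_1\to C_1$. The total map has square zero. Its cohomology is $\operatorname{coker}\delta\oplus\ker\delta\cong H$. ∎

This is the device behind connection matrices in Conley theory [F].

## 3. Proof of the theorem

Let $S_\alpha$ be the set of points whose trajectories converge to $Y_\alpha$. Put
$$Z_p=\bigcup_{h(\alpha)\ge p}S_\alpha,\qquad U_p=X\setminus Z_p.$$
These sets are $T$-invariant, and $U_0=\emptyset$, $U_{m+1}=X$. When $\alpha\in F_p$ is fixed, we drop the subscript $\alpha$ and write $U=U_p$.

### Step 1. Boxes

Near a point $o\in Y$, choose centred coordinates and a frame of $E$ whose differentials and values at $o$, respectively, are weight vectors. Apply the corresponding projector $\Pi_\xi$ to each, and rescale. This gives a $K$-invariant chart
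$$(w,x,y):P\xrightarrow{\ \sim\ }\Delta^{n-a-b}\times\Delta^a\times\Delta^b,$$
where $\Delta$ is the unit disc, and a frame $(e_l)$ of weight vectors.

In this chart $K$ acts diagonally, with weight zero on $w$, the weights of $N^+$ on $x$, and the weights of $N^-$ on $y$. Since the action is holomorphic, the flow is linear while it remains in $P$. It fixes $w$, contracts $x$ and expands $y$.

Call such a chart a *box* if $P\cap Z_p=\{y=0\}$. The next lemma is a linear case of the filtration argument of hyperbolic dynamics [Sm].

**Lemma 1.** *Each $Z_p$ is closed, and each $S_\alpha$ with $\alpha\in F_p$ is covered by boxes. In particular, $S_\alpha$ is a submanifold and is open in $Z_p$.*

*Proof.* We have $Z_0=X$. Suppose $Z_p$ is closed. Take a chart at $o\in Y$ that extends beyond the closed polydisc, and use maximum norms.

The compact set $\{w=0,\ x=0,\ |y|=1\}$ lies on non-constant trajectories issuing from $o$. By (H3) it misses $Z_p$. Hence so does $\{|w|,|x|<\varepsilon,\ |y|=1\}$ for small $\varepsilon$.

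Every point with $|w|,|x|<\varepsilon$ and $0<|y|<1$ flows into this last set, so it is not in $Z_p$. Points with $y=0$ lie in $S$. Rescaling $w$ and $x$ therefore gives a box at $o$.

Since $T$ is abelian, $\varphi_t$ carries boxes to boxes. Every point of $S$ flows into a box, so it lies in a translate of one. Thus each $S_\alpha$, $\alpha\in F_p$, is open in $Z_p$, and $Z_{p+1}$ is closed. ∎

Choose countably many boxes $P_i$ covering $S$, and put $D_i=P_i\cap S$. From now on, $D$ denotes a non-empty finite intersection of the $D_i$. The following properties hold for each $D_i$ and pass to finite intersections:

> $(*)$ $D$ and $D\cap Y$ are Stein. The set $D$ is $K$-invariant and contains the forward trajectory of each of its points, together with its limit.

### Step 2. Laurent polynomials

For $J\in\mathbb N^b$, write $y^{-J-1}=\prod_jy_j^{-J_j-1}$.

**Lemma 2.** *We have $H^q(U\cup D,U)=0$ for $q\ne b$. In any box containing $D$, the space $M(D):=H^b(U\cup D,U)_\xi$ consists of the sums*
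$$\sum f_{IJl}(w)\,x^Iy^{-J-1}e_l,\qquad f_{IJl}\in\mathcal O(D\cap Y),\tag{1}$$
*taken over the finitely many monomials $x^Iy^{-J-1}e_l$ of weight $\xi$.*

*Proof.* Let $V=D\times\Delta^b$ inside the box. By excision, $H^*(U\cup D,U)=H^*(V,V\setminus D)$.

For $\sigma\subset\{1,\dots,b\}$, let $V_\sigma\subset V$ be the Stein set where $y_j\ne0$ for all $j\in\sigma$. The relative cohomology is computed by the augmented Čech complex $\bigoplus_\sigma\mathcal O(V_\sigma,E)$, graded by $|\sigma|$.

Expand in Laurent series in $y$. Split the complex according to the set $\tau$ of variables that have negative exponent. The $\tau$-summand has one copy of a fixed space for each $\sigma\supset\tau$, with the simplicial differential. It is acyclic unless $\tau=\{1,\dots,b\}$. What remains is the space of convergent series
$$\sum f_{Jl}\,y^{-J-1}e_l,\qquad f_{Jl}\in\mathcal O(D),$$
in degree $b$.

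The functions $x_i$ and $y_j^{-1}$ all have negative weight on $v$, so only finitely many monomials $x^Iy^{-J-1}e_l$ have weight $\xi$. Taylor expansion in $x$ shows that a series of weight $\xi$ has the form (1) near $D\cap Y$. By $(*)$, the expression (1) is defined over all of $D$, and every component of $D$ meets $Y$. The identity theorem finishes the proof. ∎

### Step 3. Change of box

Give the monomial $x^Iy^{-J-1}e_l$ the *degree* $|I|-|J|$, and filter $M(D)$ by degree $\ge d$. Correspondingly, put
$$W^d=\bigoplus_{i-j=d}S^i(N^{+*})\otimes S^j(N^-)\otimes\det N^-\otimes E|_Y.$$

A box provides frames $x^I$ of $S(N^{+*})$ and $y^J\,dy_1\wedge\dots\wedge dy_b$ of $S(N^{-*})\otimes\det N^{-*}$. Let $\theta_J$ be the frame dual to the latter. Replacing $y^{-J-1}$ by $\theta_J$ gives an isomorphism
$$\operatorname{gr}^dM(D)\cong\mathcal O(D\cap Y,W^d_\xi).\tag{2}$$

**Lemma 3.** *The filtration and the isomorphism (2) do not depend on the box.*

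*Proof.* Denote a second box by primes. It suffices to compare the two near a point of $D\cap Y$. Both $y$ and $y'$ generate the ideal of $S$, so $y'=Ay$ for an invertible holomorphic matrix $A$. Let $\eta=(\eta_1,\dots,\eta_b)$ be formal variables. We claim the following identity of cohomology classes:
$$\sum_J\eta^J\,[y^{-J-1}]=\det A\,\sum_J(A\eta)^J\,[y'^{-J-1}].\tag{3}$$

We may assume $b>0$. Let $r_1,\dots,r_{2b}$ be the rows of the identity matrix followed by the rows of $A$, and put $g_i=r_i\cdot(y-\eta)$. The $2b$ sets $\{r_i\cdot y\ne0\}$ cover the complement of $S$. On this cover consider the Čech cochain
$$c_{i_1\dots i_b}=\frac{\det(r_{i_1},\dots,r_{i_b})}{g_{i_1}\cdots g_{i_b}},$$
expanded in powers of $\eta$.

After clearing denominators, its coboundary is the $(b+1)\times(b+1)$ determinant with rows $(g_i,r_i)$. This vanishes, because the first column is a linear combination of the others. So $c$ is a cocycle. Its restrictions to the subcovers $\{y_j\ne0\}$ and $\{y_j'\ne0\}$ represent the two sides of (3), which proves the claim.

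By (3), $[y^{-J-1}]$ is a combination of the $[y'^{-L-1}]$ with $|L|=|J|$, with holomorphic coefficients. On $Y$, the same identity (3) holds with $\theta_J,\theta'_J$ in place of these classes, by the definition of a dual frame. So on $Y$ the coefficients are those expressing $\theta_J$ in terms of the $\theta'_L$.

Likewise, $w$, $x$ and $e_l$ transform by the transition functions of $Y$, $N^+$ and $E|_Y$, up to terms of higher order in $(x',y')$. (For weight reasons, $x$ has no term linear in $y'$.) Each extra factor $x'_i$ or $y'_j$ either kills a monomial or raises its degree. Hence a change of box preserves the filtration, and acts on $\operatorname{gr}^d$ by the transition function of $W^d_\xi$. ∎

Identity (3) is a form of the classical transformation law for residues [GH, Ch. 5; Ky].

### Step 4. Gluing

Apply Mayer–Vietoris to the pairs $(U\cup D_i,U)$, which cover $(U\cup S,U)$. By Lemma 2, every column of the resulting double complex has cohomology only in degree $b$. Therefore
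$$H^q(U\cup S,U)_\xi=\check H^{q-b}(\{D_i\},M).$$

By Lemma 3, the Čech complex on the right has a finite filtration. Its graded pieces are the Čech complexes of the bundles $W^d_\xi$ for the Stein cover $\{D_i\cap Y\}$ of $Y$. Applying Lemma 0 along this filtration gives a differential $\partial_\alpha$ on
$$C_{\alpha,\xi}=\bigoplus_dH^{*-b}(Y,W^d_\xi)$$
which strictly raises $d$ and has cohomology $H^*(U\cup S,U)_\xi$. If $Y$ is a point, then $C_\alpha$ lies in a single cohomological degree, so $\partial_\alpha=0$.

The $S_\alpha$ with $\alpha\in F_p$ are disjoint and open in $Z_p$. Mayer–Vietoris therefore gives
$$H^q(U_{p+1},U_p)_\xi\cong\bigoplus_{\alpha\in F_p}H^q(C_{\alpha,\xi},\partial_\alpha).\tag{4}$$

The long exact sequences
$$\cdots\to H^q(X,U_{p+1})\to H^q(X,U_p)\to H^q(U_{p+1},U_p)\to\cdots\tag{5}$$
form a $T$-equivariant exact couple. Its spectral sequence converges to $H^*(X,E)$ and has $E_1^{pq}=H^{p+q}(U_{p+1},U_p)$. Together with (4), this proves part 1 for $H^*$.

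Now apply Lemma 0 to the weight $\xi$ part of (5), for $p=m,\dots,0$. We obtain a differential $\partial$ on the finite-dimensional space $\bigoplus_\alpha C_{\alpha,\xi}$, with cohomology $H^*(X,E)_\xi$. It strictly raises $(p,d)$ in the lexicographic order.

Number the finitely many pairs $(p,d)$ that occur in this order, and filter accordingly. The differential vanishes on the associated graded, so $E_1=E_0=\bigoplus_\alpha C_{\alpha,\xi}$. Summing over $\xi$ proves part 2. (Unlike the exact couple, $\partial$ depends on choices.)

Part 3 follows, with $Q(t)=\sum_qt^q\operatorname{char}(\operatorname{im}\partial^q)$. Setting $t=-1$ and applying Riemann–Roch to each $W_{\alpha,\xi}$ gives part 4.

### Step 5. Compact supports

Let $E^\vee=E^*\otimes\Omega_X^n$. We use Serre's duality lemma [Se]: if a complex of Fréchet spaces has finite-dimensional cohomology, then its differentials have closed range, and its continuous dual has the dual cohomology.

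By (4) and induction on $p$, this applies to $\mathcal A(U_p;E^\vee)_{-\xi}$. Its dual is the weight $\xi$ part of the Dolbeault complex of compactly supported $E$-valued currents. This has the same cohomology as the corresponding complex $\mathcal A_c(U_p;E)_\xi$ of smooth forms. Hence integration gives
$$H_c^q(U_p,E)_\xi\cong\big(H^{n-q}(U_p,E^\vee)_{-\xi}\big)^*.$$

On forms, extension by zero is adjoint to restriction. The five lemma, applied to the cones of these two maps, gives
$$H^q\big(\mathcal A_c(U_{p+1};E)/\mathcal A_c(U_p;E)\big)_\xi\cong\big(H^{n-q}(U_{p+1},U_p;E^\vee)_{-\xi}\big)^*.\tag{6}$$

On $Y$ we have $\Omega_X^n|_Y=\Omega_Y^{n-a-b}\otimes\det N^{+*}\otimes\det N^{-*}$. Therefore
$$W(E^\vee)_{-\xi}\cong\big(W_c(E)_\xi\big)^*\otimes\Omega_Y^{n-a-b},$$
and Serre duality on $Y$ gives
$$C^q_{c,\alpha}(E)_\xi\cong\big(C_\alpha^{n-q}(E^\vee)_{-\xi}\big)^*.\tag{7}$$

Use (7) to transpose the differentials constructed in Step 4 for $E^\vee$. By (4) and (6), the filtration of $\mathcal A_c(X;E)$ by the subcomplexes $\mathcal A_c(U_{m+1-p};E)$ gives part 1 for $H_c^*$. The transpose of $\partial$, with the order of the pairs $(p,d)$ reversed, gives part 2. Parts 3 and 4 follow as before. ∎

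## 4. Two routine verifications

### 4.1. Wu's hypotheses imply ours

In [Wu, Assumption 2.14] there is an open cone $\mathcal C$ of one-parameter subgroups on which no normal weight vanishes. The limit $\lim_{u\to0}v(u)z$ exists for every $z\in X$ and every integral $v\in\mathcal C$. Fix such a $v$.

*(H1).* Compactness of $X^T$ is part of Wu's setting [Wu, Remark 2.13]. It is needed there for the characters and integrals to be defined.

*(H2).* We must check that a component $X'$ of the fixed submanifold of $v$ is fixed by $T$. It is closed and $T$-invariant. Taking successive limits along $r$ independent integral elements of $\mathcal C$ produces a $T$-fixed point of $X'$. No normal weight vanishes on $v$, so $X'=X^T$ near that point. By the identity theorem, $T$ fixes $X'$.

*(H3).* In a linear chart, a trajectory converging forwards or backwards to a fixed point eventually lies in $\{y=0\}$ or $\{x=0\}$, respectively. So its limits do not depend on $v\in\mathcal C$, and our trajectories define Wu's relation on $F$. Wu's partial order condition means that there is no cycle of non-constant trajectories, of any length $\ge1$ [Wu, Definition 2.5 and Remark 2.6]. As $F$ is finite, this gives (H3). The index of any filtration in the sense of [Wu, Definition 2.8] can serve as $h$.

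### 4.2. The image of $\Pi_\xi$ is the weight space

Consider any of the smooth Dolbeault complexes above (absolute, relative or compactly supported) on $T$-invariant sets.

For $\zeta\in\operatorname{Lie}K$, Cartan's formula for the infinitesimal action gives $L_{i\zeta}-iL_\zeta=[\bar\partial,\iota]$, where $\iota$ is contraction with a $(0,1)$ vector field. So on $\operatorname{im}\Pi_\xi$, the operator $L_{i\zeta}$ is homotopic to the scalar $\xi(i\zeta)$. Integrating along $\exp(ti\zeta)$ shows that all of $T$ acts on the cohomology of $\operatorname{im}\Pi_\xi$ by $e^\xi$.

Conversely, choose $k\in K$ with $|e^\mu(k)-1|\ge c|\mu|^{-s}$ for some $c,s>0$ and all weights $\mu\ne0$. Almost every $k$ has this property. Fourier components of smooth forms decay rapidly, so $k-e^\xi(k)$ is an invertible chain map on $\ker\Pi_\xi$. Hence the cohomology of $\ker\Pi_\xi$ contains no non-zero vector of weight $\xi$.
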